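# Fractional Equations of Kicked Systems and Discrete Maps with Optimal Finite Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically kicked equation with derivatives of non-integer order is known to be equivalent to a map with power-law weights. We show that it is also equivalent to a map in which all states older than $d$ kicks have total weight of order $\sqrt d\,9^{-d}$, and that this order is the least possible. The law holds for every non-integer order and for arbitrary fractional damping terms. For the fractional standard map in the limit of strong kicks, no continuous nonlinear function of the last $d$ states predicts the next state better. At a fixed large kick strength the memory cannot be removed completely: a single orbit is dense in an open set of the delay space of every dimension.

## 1. Introduction

Periodic kicks allow a differential equation to be replaced, without approximation, by a discrete map. Tarasov and Zaslavsky [1] extended this reduction to derivatives of non-integer order. The resulting maps can be written as
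$$x_n=h_n+\sum_{k=1}^{n-1}U(n-k)\,g_k,\qquad g_k=-KG(x_k),\qquad n\ge1, \tag{1}$$
where $h$ is the free motion and $U$ is the response to one kick. Later work covered general initial data and Caputo derivatives [2], dissipative maps [3], and general kernels [4]. The dynamics of the fractional standard map has been studied mostly numerically [5, 6].

In all these maps the whole past enters the next state. For the universal map of order $\alpha$, the weights $U(n)$ grow like $n^{\alpha-1}$. This does not measure the true memory of the system. For $\alpha=2$ the weights also grow, yet two consecutive states determine the third. We ask how much the past still matters once the last $d$ states are known.

Several ways to shorten the memory are available. Dropping old terms leaves an error that decays as a power of $d$ [7]. Rational recursions [8] and sums of exponentials [9, 10] approximate the kernel itself. The closest work is that of Marsden and Hazan [11] on the prediction of linear systems. They filter the output by a Chebyshev polynomial and gain a factor $2^{-d}$ for spectra in $[-1,1]$. Rescaled to $[0,1]$, their method leaves the old states of the fractional universal map with total weight $O(4^{-d})$.

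We prove that the optimal total weight lies between two constant multiples of $\sqrt d\,9^{-d}$. This strengthens all three equivalences of [1] and improves the Chebyshev rate to the exact one. We also prove lower bounds on actual orbits of the nonlinear system. Throughout, the error is that of one step computed from exact preceding states. We do not claim that orbits stay close when the small remainder is dropped and the shortened map is iterated.

Section 2 recalls the fractional maps and introduces their $d$-step forms. Section 3 finds the optimal weight for a class of kernels. Section 4 shows that this class contains the fractional equations with constant coefficients. Section 5 treats the fractional standard map, and Section 6 concludes.

## 2. Fractional maps and their $d$-step forms

This section collects known facts and notation. We scale time so that the kicks have period 1, and consider
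$$D_t^\alpha x+\sum_{\nu}c_\nu D_t^{\alpha_\nu}x+KG(x)\sum_{n=1}^\infty\delta(t-n)=0,\qquad \alpha>1. \tag{2}$$
The first sum is finite, the orders $0\le\alpha_\nu<\alpha$ are distinct, and the $c_\nu$ are real and nonzero. The derivatives are of Riemann–Liouville or Caputo type, and $K>0$. A kick at $t=0$ is included in the initial data.

Let $U(t)$ have the Laplace transform $1/\ell(s)$, where $\ell(s)=s^\alpha+\sum c_\nu s^{\alpha_\nu}$. Since $U(0+)=0$, the solution is continuous at the kicks. Superposition gives (1) for $x_n=x(n)$.

For example, take $1<\alpha<2$ and no lower-order terms. Then
$$U(n)=n^{\alpha-1}/\Gamma(\alpha),\qquad h_n=p_1U(n) \tag{3}$$
gives, after summation by parts, the map of Proposition 1 in [1] with initial momentum $p_1$.

Let $E$ be the shift, $(EU)(n)=U(n+1)$. Let $q(\lambda)=\sum_{i=0}^dq_i\lambda^i$ be a real monic polynomial. Following [11], we apply $q(E)$ to (1) and obtain
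$$x_{n+d}=F_q(x_n,\dots,x_{n+d-1})+(q(E)h)_n+\sum_{k=1}^{n-1}W(n-k)\,g_k, \tag{4}$$
where $W=q(E)U$ and
$$F_q=-\sum_{j=0}^{d-1}\bigl[q_jx_{n+j}+Kb_jG(x_{n+j})\bigr],\qquad b_j=\sum_{i=j+1}^dq_iU(i-j).$$
Equation (4), together with the first $d$ values from (1), determines the orbit. It is therefore equivalent to (1). The least total weight of the old states is
$$e_d(U)=\inf_q\sum_{n\ge1}\bigl|(q(E)U)(n)\bigr|. \tag{5}$$
A finite infimum is attained, since it is a distance to a finite-dimensional subspace of $\ell^1$.

## 3. Maps with optimal finite memory

Here we determine the order of $e_d$. We call a kernel $U$ *regular* if
$$(A(E)U)(n)=\int_0^1\lambda^{n-1}B(\lambda)v(\lambda)\,d\lambda,\qquad n\ge1, \tag{6}$$
where $A$ and $B$ are nonzero real polynomials, and $v$ is a positive integrable $C^1$ function on $(0,1)$ with $\lambda(1-\lambda)v'/v$ bounded.

**Proposition 1.** *For a regular kernel there are constants $c,C>0$ such that, for all large $d$,*
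$$c\sqrt d\,9^{-d}\le e_d(U)\le C\sqrt d\,9^{-d}. \tag{7}$$
*Hence (1) is equivalent to a map (4) whose last sum is at most $CK\sup|G|\sqrt d\,9^{-d}$ in absolute value, for all $n$ and all initial data.*

**Proof.** Write $e_d[w]$ for the value of (5) on the sequence $\int_0^1\lambda^{n-1}w\,d\lambda$. We first prove (7) for $w_0=\lambda^{-1/2}$ and then compare other weights with $w_0$.

*Step 1: polynomial factors.* Let $B$ have degree $b$ and leading coefficient $\beta$, and let $|B|$ be the sum of the moduli of its coefficients. For any sequence $V$, definition (5) gives
$$|\beta|\,e_{d+b}(V)\le e_d(B(E)V)\le|B|\,e_d(V). \tag{8}$$
So each bound in (7) holds for $V$ if and only if it holds for $B(E)V$. It is therefore enough to treat $e_d[v]$.

*Step 2: upper bound for $w_0$.* The substitution $\lambda=u^2$ gives
$$\int_0^1\lambda^jq\,w_0\,d\lambda=\int_{-1}^1u^{2j}q(u^2)\,du.$$
Put $\varphi_k(s)=\tanh^ks\operatorname{sech}s$. Then
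$$\varphi_k'=k\varphi_{k-1}-(k+1)\varphi_{k+1}. \tag{9}$$
Hence $\varphi_k=P_k(\partial_s)\varphi_0$, where $P_k$ has degree $k$, the parity of $k$, and leading coefficient $(-1)^k/k!$. With $\hat f(\xi)=\int fe^{-i\xi s}ds$, we have
$$\hat\varphi_k(\xi)=\pi P_k(i\xi)\operatorname{sech}(\pi\xi/2).$$
The $P_k(i\xi)$ are Meixner–Pollaczek polynomials up to normalization. Since $\varphi_k=s^k+\cdots$, Fourier inversion gives
$$\int|P_k(i\xi)|^2\operatorname{sech}(\pi\xi/2)\,d\xi=2\,[P_k(-\partial_s)\varphi_k](0)=2. \tag{10}$$

For a real polynomial $f$, set $\tilde f(s)=f(\tanh s)\operatorname{sech}s$ and $\|f\|_*^2=\sum_{k\ge0}\bigl(\int_{-1}^1u^kf\,du\bigr)^2$. Then
$$\|f\|_*^2=\iint\frac{f(u)f(u')}{1-uu'}\,du\,du'=\iint\frac{\tilde f(s)\tilde f(s')}{\cosh(s-s')}\,ds\,ds'=\frac12\int\bigl|\hat{\tilde f}\bigr|^2\operatorname{sech}\frac{\pi\xi}2\,d\xi .$$
Also $\|uf\|_*\le\|f\|_*$.

Define $Q$ by $\tilde Q=P_{2d}(3\partial_s)\varphi_0$. It is an even polynomial of degree $2d$ with leading coefficient $9^d$. The inequality $\operatorname{sech}^3y\le4\operatorname{sech}3y$ and (10) give
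$$\|Q\|_*^2=\frac{\pi^2}2\int|P_{2d}(3i\xi)|^2\operatorname{sech}^3\frac{\pi\xi}2\,d\xi\le\frac{4\pi^2}3 .$$
The polynomial $Q_1=(1-u^2)Q'-uQ$ satisfies $\tilde Q_1=\partial_s\tilde Q$. By (9), $yP_k(y)=kP_{k-1}(y)-(k+1)P_{k+1}(y)$. The same estimate therefore gives $\|Q_1\|_*\le Cd$.

Let $f=(1-u^2)Q$ and $y_j=\int_{-1}^1u^{2j}f\,du$. Then $f'=Q_1-uQ$ and $(2j+1)y_j=-\int_{-1}^1u^{2j+1}f'\,du$. Consequently
$$\sum_jy_j^2\le C,\qquad\sum_j(2j+1)^2y_j^2\le Cd^2 .$$
The Cauchy–Schwarz inequality, applied separately to $j<d$ and $j\ge d$, gives $\sum|y_j|\le C\sqrt d$. Since $f=-9^dq(u^2)$ with $q$ monic of degree $d+1$, we get $e_{d+1}[w_0]\le C\sqrt d\,9^{-d}$.

*Step 3: lower bound for $w_0$.* Put $\eta=\tanh^2t$ and
$$\Phi(t)=\eta^d(1+\eta)\operatorname{sech}^5t,\qquad\Psi(s)=\Phi\Bigl(\frac{s+i\pi/2}3\Bigr)+\Phi\Bigl(\frac{s-i\pi/2}3\Bigr).$$
The map $u=\tanh s$ takes the strip $|\operatorname{Im}s|<\pi/4$ onto the unit disc. The function
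$$S(u)=\Psi(s)\cosh s=\sum_{j\ge0}z_ju^{2j}$$
is even and analytic in the disc, and continuous on its closure.

A contour shift gives $\hat\Psi(\xi)=6\cosh(\pi\xi/2)\hat\Phi(3\xi)$. By Parseval's formula,
$$\int_{-1}^1Su^k\,du=\int\Psi\varphi_k\,ds=\int\hat\Phi(\xi)P_k(-i\xi/3)\,d\xi=2\pi\,[P_k(-\partial_t/3)\Phi](0).$$
Since $\Phi=t^{2d}+\cdots$, this equals $0$ for $k<2d$ and $2\pi9^{-d}$ for $k=2d$. Thus every monic $q$ of degree $d$ satisfies
$$2\pi9^{-d}=\sum_jz_j\int_{-1}^1u^{2j}q(u^2)\,du.$$
Termwise integration is allowed because $(z_j)\in\ell^2$. The lower bound will follow from $|z_j|\le Cd^{-1/2}$.

We have $z_j=\pi^{-1}\int_0^\pi S(e^{i\vartheta})e^{-2ij\vartheta}d\vartheta$. On this arc, $s=y+i\pi/4$ with $\cos\vartheta=\tanh2y$. The two arguments of $\Phi$ are $t_+=y/3+i\pi/4$ and $t_-=y/3-i\pi/12$. Write
$$S=\rho_+(y)\eta_+^d+\rho_-(y)\eta_-^d,\qquad\eta_\pm=\tanh^2t_\pm .$$
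The amplitudes $\rho_\pm$ do not depend on $d$. They and their derivatives are $O(e^{-2|y|/3})$. Since
$$|\eta_-|=\frac{\cosh(2y/3)-\cos(\pi/6)}{\cosh(2y/3)+\cos(\pi/6)}\le1-ce^{-2|y|/3},$$
the second term is uniformly $O(1/d)$.

In the first term, $\eta_+=e^{2i\chi}$ with $\cos\chi=\tanh(2y/3)$. Differentiation gives
$$\frac{d\chi}{d\vartheta}=\frac{2\cosh(4y/3)-1}3,\qquad\Bigl|\frac{d^2\chi}{d\vartheta^2}\Bigr|=\frac49\Bigl|\sinh\frac{4y}3\Bigr|\cosh2y\ge\frac{|y|}2 .$$
Van der Corput's lemma [12] states that $|\int_Ie^{i\phi}|\le C(\inf_I|\phi''|)^{-1/2}$ on any interval $I$. So, for $Y>0$, the integral $I(Y)$ of $e^{2i(d\chi-j\vartheta)}$ with respect to $\vartheta$ over the arc $y>Y$ is $O((dY)^{-1/2})$, uniformly in $j$.

The factor $1+\eta$ makes $\rho_+(0)=0$. The arc $y>0$ therefore contributes
$$\frac1\pi\int_0^\infty\rho_+'(Y)I(Y)\,dY=O(d^{-1/2}).$$
The arc $y<0$ is treated in the same way. This proves (7) for $w_0$.

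*Step 4: comparison of weights.* Let $w>0$ be continuous and integrable, and let $\kappa:(0,1)\to(0,1]$ be continuous and monotone. We claim that
$$e_d[\kappa w]\le e_d[w]. \tag{11}$$

Let $J=\{j_1<\dots<j_d\}$ be a set of nonnegative integers. On the chamber $0<\lambda_1<\dots<\lambda_d<1$, put $\Delta_J=\det[\lambda_a^{j_b}]>0$ and $\Delta=\Delta_{\{0,\dots,d-1\}}$. Andréief's identity gives
$$Z_J[w]:=\det\Bigl[\int_0^1\lambda^{i-1+j_b}w\,d\lambda\Bigr]_{i,b=1}^d=\int_{\rm chamber}\Delta\,\Delta_J\prod_aw(\lambda_a)\,d\lambda_a>0 .$$
So there is a unique monic $q$ of degree $d$ for which the moments of $qw$ vanish on $J$. By Cramer's rule, its other moments satisfy
$$\Bigl|\int_0^1\lambda^jq\,w\,d\lambda\Bigr|=\frac{Z_{J\cup\{j\}}[w]}{Z_J[w]},\qquad j\notin J. \tag{12}$$
We show that this ratio does not increase when $w$ is replaced by $\kappa w$.

Let $L_a$ be the combination of $t^{j_1},\dots,t^{j_d}$ with $L_a(\lambda_b)=\delta_{ab}$. Put $R(t)=t^j-\sum_a\lambda_a^jL_a(t)$. At the points $\lambda_1,\dots,\lambda_d,t$, arranged in increasing order, $\Delta_{J\cup\{j\}}=\Delta_J|R(t)|$.

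By Descartes' rule of signs, $L_a$ and $R$ have only their prescribed positive zeros, and these are simple. Their derivatives therefore alternate in sign at the zeros. With $\partial_a=\partial/\partial\lambda_a$, we have
$$\partial_a\partial_b\ln\Delta_J=-L_a'(\lambda_b)L_b'(\lambda_a)>0\quad(a\ne b),\qquad\partial_aR(t)=-R'(\lambda_a)L_a(t).$$
The second formula shows that $|R(t)|$ decreases in each $\lambda_a$ if $t>\lambda_d$, and increases in each $\lambda_a$ if $t<\lambda_1$.

The first formula applies also to $\Delta$. The chamber is convex and closed under coordinatewise maximum and minimum. Hence the probability density $p=\Delta\Delta_J\prod w(\lambda_a)/Z_J[w]$ satisfies
$$p(\lambda\vee\mu)\,p(\lambda\wedge\mu)\ge p(\lambda)\,p(\mu).$$
For such a density, an increasing function and a decreasing function have nonpositive covariance. This is the FKG inequality in its continuous form [13]. Denote the mean under $p$ by $\langle\cdot\rangle$.

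Suppose that $\kappa$ increases. The function
$$\Xi(\lambda)=\int_{\lambda_d}^1|R(t)|\prod_a|t-\lambda_a|\,w(t)\,dt$$
decreases, and $\langle\Xi\rangle$ is the ratio (12). Using $\kappa(t)\le1$ and then the FKG inequality, we get
$$\frac{Z_{J\cup\{j\}}[\kappa w]}{Z_J[w]}\le\Bigl\langle\Xi\prod_a\kappa(\lambda_a)\Bigr\rangle\le\langle\Xi\rangle\,\frac{Z_J[\kappa w]}{Z_J[w]},$$
as required. If $\kappa$ decreases, define $\Xi$ by the integral over $(0,\lambda_1)$. It then increases, and the same chain holds.

Now minimize $\sum_{j<M}|\int\lambda^jq\,w|$ over monic $q$, for $M>d$. This is a finite $\ell^1$ regression of full rank $d$. Some minimizer therefore has $d$ vanishing moments, on a set $J$. Let $q^{(M)}$ be the monic polynomial with the same vanishing moments for $\kappa w$. Then
$$\sum_{j<M}\Bigl|\int_0^1\lambda^jq^{(M)}\kappa w\,d\lambda\Bigr|\le e_d[w].$$
We may assume that the right side is finite. The first $d+1$ moments determine $q^{(M)}$ linearly, so these polynomials are bounded. A convergent subsequence and Fatou's lemma give (11).

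*Step 5: conclusion.* Choose an integer $N$ such that
$$\frac{v'}v=\beta(\lambda)\Bigl(\frac N\lambda+\frac N{1-\lambda}\Bigr),\qquad|\beta|\le1.$$
The logarithmic derivative of $\lambda^N(1-\lambda)^Nv^{\pm1}$ is
$$\frac{(1\pm\beta)N}\lambda-\frac{(1\mp\beta)N}{1-\lambda}.$$
Both fractions are nonnegative. The first is bounded near 1 and the second near 0. Integrating them from 1 and from 0, respectively, shows that $\lambda^{N+1/2}(1-\lambda)^Nv^{\pm1}$ is a constant times a product of monotone functions with values in $(0,1]$. By (11),
$$e_d[\lambda^N(1-\lambda)^Nv]\le Ce_d[w_0],\qquad e_d[\lambda^{N+1}(1-\lambda)^Nw_0]\le Ce_d[v].$$
Steps 1–3 now give (7). $\Box$

**Remark 1.** The least $d$ for which the total weight is at most $\varepsilon$ is
$$d=\log_9(1/\varepsilon)+\tfrac12\log_9\ln(1/\varepsilon)+O(1).$$
It does not depend on the number of kicks.

**Remark 2.** The $\ell^2$ analogue of (5) is an extremal problem for the Cauchy biorthogonal polynomials of [14]. Bounded kicks lead to the $\ell^1$ problem solved here.

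## 4. Equations of arbitrary order and the kicked damped rotator

We now show that Proposition 1 applies to every equation (2) that is not an ordinary differential equation.

**Proposition 2.** *If at least one order in (2) is not an integer, then $U$ is regular and (7) holds. If all orders are integers, then $e_d=0$ for $d\ge\alpha$.*

**Proof.** For integer orders, $U$ solves a linear differential equation of order $\alpha$ with constant coefficients. Its samples then satisfy a recurrence of order $\alpha$.

In general, $\ell(s)$ is asymptotic to a single power both at zero and at infinity. It therefore has finitely many zeros with $s\ne0$ and $|\arg s|\le\pi$, and they are symmetric under conjugation. Choose a real polynomial $A\ne0$ such that $A(e^s)/\ell(s)$ has no poles there and is bounded near $s=0$. The inversion contour can then be collapsed onto the negative axis:
$$(A(E)U)(n)=\frac1{2\pi i}\int\frac{e^{sn}A(e^s)}{\ell(s)}\,ds=\int_0^\infty e^{-ny}\rho(y)\,dy,$$
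$$\rho(y)=A(e^{-y})\,\frac{y^\alpha\sin\pi\alpha+\sum_\nu c_\nu y^{\alpha_\nu}\sin\pi\alpha_\nu}{\pi\,|\ell(ye^{i\pi})|^2}.$$

If some order is not an integer, the numerator is not identically zero. The function $\rho$ is then bounded and real analytic on $(0,\infty)$, with finitely many zeros. Moreover, $\rho'/\rho$ is $O(1/y)$ at zero and $O(1)$ at infinity.

Put $\lambda=e^{-y}$ and factor out the zeros. This gives $\rho=B(\lambda)v(\lambda)$ with a polynomial $B$ and with $v>0$. The bounds on $\rho'/\rho$ show that $\lambda(1-\lambda)v'/v$ is bounded, which is (6). $\Box$

**Example 1.** For the fractional universal map with $m-1<\alpha<m$, where $m$ is an integer, one can take
$$A=(\lambda-1)^m,\qquad v=(1-\lambda)^m\bigl(\ln(1/\lambda)\bigr)^{-\alpha},$$
with constant $B$. If $q$ has a zero of order exactly $k$ at 1, then
$$(q(E)U)(n)\sim\mathrm{const}\cdot n^{\alpha-1-k},\qquad\mathrm{const}\ne0. \tag{13}$$
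So for $d\ge m$ the optimal $q$ is divisible by $(\lambda-1)^m$. The explicit term $q(E)h$ in (4) then vanishes for Caputo data, where $h$ is a polynomial of degree below $m$. It tends to zero for Riemann–Liouville data. This covers the equations of Propositions 1 and 2 in [1].

**Example 2.** The symbol $\ell(s)=s^\alpha+c_1s^\beta$ describes the kicked damped rotator. Proposition 3 of [1] treats $\beta=\alpha-1$. The law (7) holds for all $0\le\beta<\alpha$ and both signs of $c_1$, unless $\alpha$ and $\beta$ are both integers.

**Example 3.** Fractional difference maps [6] have $U(n)=\Gamma(n+\alpha-1)/(\Gamma(\alpha)\Gamma(n))$. For $m-1<\alpha<m$, the beta integral gives (6) with $A=(\lambda-1)^m$ and $v=\lambda^{\alpha-1}(1-\lambda)^{m-\alpha}$. They obey the same law.

## 5. Fractional standard map

Proposition 1 treats the kicks as arbitrary bounded numbers. Actual kicks depend on the state, so a nonlinear formula might do better. We examine this for the map (1), (3) with $G(x)=\sin x$ and $x\in\mathbb R$. For a continuous function $F:\mathbb R^d\to\mathbb R$, define
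$$\operatorname{Err}(F)=\sup_{p_1}\ \limsup_{n\to\infty}|x_{n+d}-F(x_n,\dots,x_{n+d-1})| .$$
By (4), the optimal polynomial gives $\operatorname{Err}(F_q)\le Ke_d$ for $d\ge2$.

**Proposition 3.** *Let $1<\alpha<2$. There is $K_0=K_0(\alpha)$ with the following properties.*

*(a) If $K\ge K_0$ and $d\ge2$, then every $F=\sum_{j=1}^d(\beta_jx_j+\beta_j'\sin x_j)$ satisfies $\operatorname{Err}(F)\ge Ke_d/8$.*

*(b) For every $d\ge2$, with the infimum taken over all continuous $F$,*
$$\lim_{K\to\infty}K^{-1}\inf_F\operatorname{Err}(F)=e_d .$$

*(c) If $K\ge K_0$, there is a single orbit such that, for every $r$, the vectors $(x_{n+1},\dots,x_{n+r})$ accumulate at all points of a neighbourhood of $0\in\mathbb R^r$. In particular, $\inf_F\operatorname{Err}(F)>0$ for every $d$.*

The proof codes orbits by integer sequences, as in the anti-integrable limit of Aubry and Abramovici [15]. It then pushes rounding errors into the ever more distant past. This is similar in spirit to blenders [16] and to iterated rounding [17].

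**Proof.** Below, $\|\cdot\|$ is the supremum norm and $(\nabla x)_k=x_k-x_{k-1}$.

*Step 1: the inverse kernel.* The function
$$\mathcal U(z)=\sum_{n\ge1}U(n)z^n=\operatorname{Li}_{1-\alpha}(z)/\Gamma(\alpha)$$
is analytic off $[1,\infty)$, and $\mathcal U(z)\sim(1-z)^{-\alpha}$ at 1 [18]. The numbers $V_j=j^{\alpha-1}-(j-1)^{\alpha-1}$ decrease strictly from 1 to 0. Hence
$$\Gamma(\alpha)(1-z)^2\,\mathcal U(z)/z=1-\sum_{j\ge1}(V_j-V_{j+1})z^j\ne0\qquad(|z|\le1,\ z\ne1).$$

Write $z/\mathcal U(z)=\sum_{j\ge0}a_jz^j$, with $a_j=0$ for $j<0$. We use the transfer theorem [18, Corollary VI.1]. It applies to a function that is analytic in a disc of radius greater than 1, slit along $[1,\infty)$, and asymptotic to $(1-z)^b$ at 1, with $b$ not an integer. The coefficients of such a function are asymptotic to $j^{-1-b}/\Gamma(-b)$. Applied to $(1-z)^iz/\mathcal U(z)$, it gives
$$\nabla^ia_j\sim j^{-1-\alpha-i}/\Gamma(-\alpha-i),\qquad i=0,1,\dots \tag{14}$$
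Also $\sum a_j=0$. Put
$$a_j^*=\sup_{i\ge j}|a_i|,\qquad\Lambda=\sum_{j\ge0}a_j^*,\qquad(\mathcal Dx)_k=\sum_ja_jx_{k+1-j}.$$
Since $\sum j|a_j|<\infty$, we have
$$\|\mathcal Dx\|\le\Lambda\|x\|,\qquad\|\mathcal Dx\|\le C\|\nabla x\|. \tag{15}$$
The operator $\mathcal D$ inverts convolution with $U$. A sequence that vanishes for $k\le0$ is therefore an orbit, with $p_1=g_0:=(\mathcal Dx)_0$, exactly when $(\mathcal Dx)_k=-K\sin x_k$ for $k\ge1$.

*Step 2: orbits from integer sequences.* Fix $0<\delta\le1/2$ and put $\epsilon=1/(K\sqrt{\delta/2})$. Take $K$ so large that $\pi\Lambda\le\delta K$ and $\epsilon\Lambda\le1/8$. If $\|\mathcal DX\|\le(1-\delta)K$, the right side of
$$\theta=-\arcsin\bigl((\mathcal DX+\mathcal D\theta)/K\bigr) \tag{16}$$
is a contraction of the ball $\|\theta\|\le\pi/2$. Its fixed point $\theta(X)$ satisfies $K\cos\theta_k\ge1/\epsilon$ and depends smoothly on $X\in\ell^\infty(\mathbb Z)$. It is also continuous under pointwise convergence of $\mathcal DX$, because the Picard iterates are.

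Suppose that $X$ has values in $2\pi\mathbb Z$ and vanishes for $k\le0$. Solve (16) only for $k\ge1$, with $\theta_k=0$ for $k\le0$. Then $X+\theta$ is an orbit.

Let $\mathcal X$ be the countable set of finitely supported, $2\pi\mathbb Z$-valued $X$ with $\|\mathcal DX\|\le(1-\delta)K-1$. List its elements so that each occurs infinitely often. Place their translates on the positive axis with rapidly growing gaps, and call the sum $X^*$.

Each $\mathcal DX$ vanishes in the far past and tends to zero in the future. We can thus choose the gaps so that the first $i-1$ blocks contribute at most $1/i$ to $\mathcal DX^*$ from $i$ steps before the $i$-th block onwards. Then $\|\mathcal DX^*\|\le(1-\delta)K$, and $X^*$ defines an orbit $x^*$.

Let $\Omega$ be the set of pointwise limits of the shifts $(x^*_{n+k})_k$ along sequences $n\to\infty$. Under these shifts the boundary $k=0$ recedes to $-\infty$. The continuity above then gives $\pm(X+\theta(X))\in\Omega$ for $X\in\mathcal X$. Since $\Omega$ is closed, the same holds for every bounded pointwise limit $X$ of elements of $\mathcal X$.

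We choose $K_0\ge16\pi\Lambda+8$ so that this step applies with $\delta=1/2$ for all $K\ge K_0$.

*Step 3: proof of (a).* Given $|\gamma_k|\le K/4$ for $k\ge0$, round $U*\gamma$ to $2\pi\mathbb Z$. Step 2 gives an orbit whose kicks satisfy $|g_k-\gamma_k|\le2\pi\Lambda\le K/8$. For $F$ as in (a), equation (4) gives
$$x_{n+d}-F=\sum_{j=1}^{n+d}W'(j)\,g_{n+d-j},$$
where $W'(d+j)=(q(E)U)(j)$ for some monic $q$ of degree $d$. Thus $\sum|W'|\ge e_d$.

If this sum is finite, let $\gamma=\pm K/4$ run through all finite sign patterns. The upper limit of the error is then at least $(K/8)\sum|W'|$. If the sum is infinite, $W'$ eventually has one sign by (13), and $\gamma\equiv K/4$ makes the error unbounded.

*Step 4: influence of the distant past.* Fix $r$, and call $(\theta_{-1},\dots,\theta_{-r})$ the *window*. From now on, $c$ and $C$ depend only on $\alpha$ and $r$.

Let $\omega\ne0$ be supported on $\{1,\dots,r\}$. Put $\kappa_j=K\cos\theta_{-j}\ge1/\epsilon$, and let $\sigma$ be the bounded solution of
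$$u_j+\kappa_j\sigma_j=\omega_j,\qquad u=\mathcal D\sigma. \tag{17}$$
This is the adjoint of the linearization of (16), written in reversed time. A variation $\dot X$ therefore changes the window according to
$$\sum_j\omega_j\dot\theta_{-j}=-\sum_lu_l\dot X_{-l}. \tag{18}$$
Equation (17) gives $|\sigma_j|\le(\epsilon\Lambda)^{1-j}\|\sigma\|$ for $j\le0$, and $|\sigma_j|\le\epsilon|u_j|$ for $j>r$. Define
$$\mu_i(N)=\sum_{j\le N}\binom ji\sigma_j,\qquad M(N)=\sum_{i=0}^{r-1}\frac{|\mu_i(N)|}{N^i},\qquad H(N)=\sum_{j\le N}\frac{(1+|j|)^r}{N^r}|\sigma_j|,$$
and $\Theta=M+H$. Newton's difference formula and (14) give, for $l\ge2N$,
$$\sum_{j\le N}a_{l+1-j}\sigma_j=\sum_{i<r}(-1)^i\mu_i(N)\nabla^ia_{l+1}+O\bigl(N^{-1-\alpha}H(N)\bigr). \tag{19}$$

We claim that
$$\sup_{l>N}|u_l|\le CN^{-1-\alpha}\Theta(N),\qquad N\ge r. \tag{20}$$
Let $S_N=\sup_{l>N}|\sum_{j\le N}a_{l+1-j}\sigma_j|$. The terms with $j>N$ contribute at most $\epsilon\Lambda\sup_{j>N}|u_j|$ to $u_l$. Hence $\sup_{l>N}|u_l|\le2S_N$ and $|\sigma_{N+1}|\le2\epsilon S_N$.

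Put $\Theta^*(N)=\max_{1\le n\le N}n^r\Theta(n)$. For $n\le N$,
$$n^{r-i}|\mu_i(n)|\le N^{r-i}|\mu_i(N)|+N^rH(N),$$
so $\Theta^*(N)\le CN^r\Theta(N)$. Let $b=1+\alpha+r$ and $N\ge2r$. Split the sum in $S_N$ at $n=\lfloor N/2\rfloor$ and apply (19) with $n$ in place of $N$:
$$S_N\le CN^{-b}\Theta^*(N)+2\epsilon\sum_{n<j\le N}a^*_{N+2-j}S_{j-1}.$$
By dominated convergence, there is $N_1(\alpha,r)\ge2r$ such that
$$\sum_{n<j\le N}a^*_{N+2-j}\Bigl(\frac N{j-1}\Bigr)^b\le2\Lambda,\qquad N\ge N_1.$$
For $N<N_1$ we use $S_N\le\Lambda\Theta^*(N)$. Since $4\epsilon\Lambda\le1/2$, induction gives $S_N\le C'N^{-b}\Theta^*(N)$. This proves (20).

*Step 5: the moments dominate.* From here on, $N$ is a power of 2. By (20), $\sum_{N<j\le4N+1}|\sigma_j|\le CN^{-\alpha}\Theta(N)$. Hence
$$M(2N)\ge2^{1-r}M(N)-CN^{-\alpha}\Theta(N),\qquad H(2N)\le2^{-r}H(N)+CN^{-\alpha}\Theta(N). \tag{21}$$
Put $\tau=H/M$. There is $N_2(\alpha,r)$ such that, if $N\ge N_2$ and $\tau(N)<1$, then
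$$\tau(2N)\le\tfrac23\tau(N)+CN^{-\alpha}<1 .$$
Thus $\tau$ tends to zero uniformly once it is below 1. In each of the following cases there is one $N_3\ge N_2$ with $\tau(N_3)<1$ for all $\omega\ne0$.

*Case I: $K$ is large in terms of $\alpha,\delta,r$.* The sequence $\sigma^0_j=\omega_j/\kappa_j$ is supported on $r$ points, so its first $r$ moments determine it. For this sequence, $M(N)\ge cN^{1-r}\|\sigma^0\|$ and $H(N)\le CN^{-r}\|\sigma^0\|$. Its ratio $H/M$ is therefore at most $1/2$ at some $N_3(\alpha,r)$. We also have $\|\sigma-\sigma^0\|\le\epsilon\Lambda\|\sigma\|$. Together with the exponential bound for $j\le0$, this gives $\tau(N_3)<1$ for large $K$.

*Case II: $\delta=1/2$, $K\ge K_0$ is fixed, and $\theta$ is small enough on a long enough finite interval around the origin.* First let $\kappa_j\equiv K$, and suppose that $H\ge M$ for all $N\ge N_2$. By (21), $N^rH(N)$ is bounded. Then $M(N)=O(N^{-r})$, so $\mu_i(N)\to0$ for all $i<r$. It follows that $\sigma(z)=\sum\sigma_jz^j$ is $O(|1-z|^r)$ on the unit circle. But (17) reads
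$$\bigl(1/\mathcal U(z)+K\bigr)\sigma(z)=\sum_{j=1}^r\omega_jz^j,$$
which forces $\omega=0$.

So every unit vector $\omega$ reaches the open condition $H<M$ and keeps it. Compactness of the unit sphere gives a common $N_3$. By the Neumann series for (17), the values $H(N_3)$ and $M(N_3)$ are continuous under pointwise convergence of $\kappa$. The strict inequality therefore persists for $\theta$ as stated.

*Step 6: exact control of the window.* Choose smooth functions $\psi_0,\dots,\psi_{r-1}$ supported in $(2,4)$ with
$$\int\psi_i(t)\,t^{-1-\alpha-i'}dt=\delta_{ii'},\qquad0\le i,i'<r.$$
In $\sum_lu_l\psi_i(l/N)$, the part due to $\sigma_j$ with $j\le N$ is evaluated by (19) and (14). Each $\sigma_j$ with $N<j\le4N+1$ has the coefficient $\sum_la_{l+1-j}\psi_i(l/N)$, which is $O(1/N)$ as in (15). Larger $j$ do not contribute. Therefore
$$N^\alpha\sum_lu_l\psi_i(l/N)=\frac{(-1)^i\mu_i(N)}{N^i\,\Gamma(-\alpha-i)}+O(H(N))+o(\Theta(N)).$$
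In either case of Step 5, there is thus $N_4>r$ such that, for $N\ge N_4$,
$$\max_i\Bigl|\sum_lu_l\psi_i(l/N)\Bigr|\ge cN^{-\alpha}\Theta(N)\ge c'\sum_{N<l\le2N}|u_l|. \tag{22}$$
In Case I, $N_4$ does not depend on $K$. Equation (17) also gives $\Theta(N)\ge cN^{-r}\|\omega\|/K$.

Call the addition of $\sum_is_i\psi_i(l/N)$ to $X_{-l}$ a *bump* at scale $N$. Let $T_N$ be the derivative of the window with respect to $s\in\mathbb R^r$. Relations (18) and (22) hold for every $\omega$, so duality gives two facts.

- $T_N$ is invertible, and $\|T_N^{-1}\|\le CKN^{r+\alpha}$.
- If $\zeta'$ is the derivative of the window along a sequence bounded by $\pi$ and supported on $N<l\le2N$, then $|T_N^{-1}\zeta'|\le C$.

Start from a finitely supported, $2\pi\mathbb Z$-valued $X^0$ with $\|\mathcal DX^0\|\le(1-2\delta)K$. In Case II take $X^0=0$. Fix $N_0\ge N_4$ and a desired displacement $\zeta\in\mathbb R^r$ of the window.

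First add a bump at scale $N_0$, solving $\dot s=T_{N_0}^{-1}\zeta$ for unit time. This moves the window by exactly $\zeta$, with $|s|\le s_*:=CKN_0^{r+\alpha}|\zeta|$.

Then take $N=2N_0,4N_0,\dots$ in turn. At stage $N$, the entries $X_{-l}$ outside $2\pi\mathbb Z$ all have $N<l\le2N$. Move them linearly to the nearest points of $2\pi\mathbb Z$ in unit time. At the same time add a bump at scale $N$ with $\dot s=-T_N^{-1}\zeta'$, where $\zeta'$ is the velocity of the window caused by the rounding. The window stays fixed, and $|s|\le C$.

Throughout this process, $X-X^0$ is a sum of bumps with disjoint supports and a sequence bounded by $\pi$. By (15),
$$\|X-X^0\|\le C(1+s_*),\qquad\|\mathcal D(X-X^0)\|\le\pi\Lambda+C(1+s_*)/N_0. \tag{23}$$
The differential equations can be continued as long as the second bound is at most $\delta K-1$ and the hypothesis of Step 5 holds. We check this in each case.

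- In Case I, take $N_0=N_4$. If $K|\zeta|$ is bounded independently of $K$, so is $s_*$. Both conditions then hold for large $K$.
- In Case II, require $s_*\le1$ and take $N_0$ large. Then $X$ is bounded independently of $N_0$ and supported on $k<-N_0$. By the continuity in Step 2, $\theta$ is as small as needed on any fixed interval. So both conditions hold for all sufficiently small $\zeta$.

The process converges pointwise to a bounded, $2\pi\mathbb Z$-valued $X$. By continuity, its window is that of $X^0$ displaced by exactly $\zeta$. Truncating $X-X^0$ at a power of 2 cuts no bump and preserves (23). Hence $X$ is a bounded pointwise limit of elements of $\mathcal X$, and $\pm(X+\theta(X))\in\Omega$.

*Step 7: proof of (c).* In Case II, $X$ vanishes at the window positions, so $X+\theta(X)$ equals $\zeta$ there. The orbit $x^*$ does not depend on $r$, which proves the first assertion. For $r=d+1$ and some $y>0$, both points $(0,\dots,0,\pm y)$ are limit points. Hence $\operatorname{Err}(F)\ge y$ for every continuous $F$.

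*Step 8: proof of (b).* Fix $0<y<e_d$ and $0<\delta<1/4$. Consider $Y=U*\gamma$, where $|\gamma_k|\le1$ and $\gamma$ has finite support in $k\le0$. The vectors $(Y_1,\dots,Y_{d+1})$ form a convex set. Its support function at $(q_0,\dots,q_d)\ne0$ is $\sum_n|(q(E)U)(n)|$, which is positive by (13).

If $(0,\dots,0,y)$ were outside this set, separation would give $q\ne0$ with $\sum|q(E)U|\le q_dy$. Then $q_d>0$ and $e_d\le y$, a contradiction. So we can take $Y_1=\dots=Y_d=0$ and $Y_{d+1}=y$.

Cut $Y$ off smoothly between $k=L$ and $k=2L$, where $L>d+1$. The removed part has increments $O(L^{\alpha-2})$. By (15), for large $L$ the finitely supported result $Y'$ satisfies $\|\mathcal DY'\|\le1+\delta$. Also $(\mathcal DY')_k=\gamma_k=0$ for $1\le k\le d$.

Let $X^0$ be $(1-4\delta)KY'$ rounded to $2\pi\mathbb Z$. For large $K$ we have $\|\mathcal DX^0\|\le(1-2\delta)K$. For $1\le k\le d$ we have $X^0_k=0$ and $|(\mathcal DX^0)_k|\le\pi\Lambda$, so (16) gives $|\theta_k|\le C/K$.

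After a shift of time, apply Case I of Step 6 with $r=d+1$, choosing $\zeta$ to cancel $\theta_1,\dots,\theta_d$. The delay vectors of $x^*$ then accumulate at both points $(0,\dots,0,\pm y')$, where $y'\ge(1-4\delta)Ky-2\pi$. Every continuous $F$ therefore has $\operatorname{Err}(F)\ge y'$.

Let $K\to\infty$, and then $\delta\to0$ and $y\to e_d$. Together with $\operatorname{Err}(F_q)\le Ke_d$, this proves (b). $\Box$

## 6. Conclusion

Kicked fractional equations with constant coefficients are equivalent to maps in which the states older than $d$ kicks have total weight of exact order $\sqrt d\,9^{-d}$. The orders of the derivatives and the damping terms affect only the constant factors.

For the fractional standard map with $1<\alpha<2$, this order is optimal among weighted sums at every fixed large $K$. It is optimal among all continuous maps in the limit $K\to\infty$. At fixed large $K$, no continuous map in finitely many delay coordinates is exact. The rate at which the best nonlinear error decays with $d$ at fixed $K$ is not determined here.
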